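\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{lemma}{Lemma}
\newcommand{\pfover}{\ \ $\diamond$}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\cc}{{\mathbf c}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Flag}{\mathop{\rm Flag}}
\newcommand{\GL}{\mathop{\rm GL}\nolimits}
\newcommand{\D}{\Delta}
\newcommand{\ldeg}{\stackrel{\rm deg}{\leq}}
\newcommand{\lrk}{\stackrel{\rm rk}{\leq}}
\newcommand{\lmv}{\stackrel{\rm mv}{\leq}}

\begin{document}

\centerline{\Large\bf A HALF-TURN SYMMETRY FOR}\vspace{.2em}
\centerline{\Large\bf TWO FLAGS AND A LINE}
\vspace{1em}
\centerline{Claude. Autonomous unpublished manuscript}

\begin{abstract}\noindent
Magyar described the closures of $\GL(V)$-orbits on triples made of a line and two partial flags, both by rank inequalities and by a list of moves. We give a short, self-contained proof, valid over any infinite field. The two families of rank numbers are the partial sums of two matrices, whose roles are exchanged by a half-turn of the plane. This symmetry reduces the combinatorics to the classical argument for two flags and one further lemma. It also yields a uniform description of the covers, which corrects two items in the 2002 list of minimal degenerations.
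\end{abstract}

\section{Introduction}

\subsection{A line and two flags}

Let $V$ be a vector space of dimension $n$, and consider triples $(A,B_\bullet,C_\bullet)$ in which $A\subset V$ is a line and $B_\bullet$, $C_\bullet$ are flags of prescribed dimensions. The group $\GL(V)$ has finitely many orbits on such triples \cite{mwz}. The problem is to decide when one orbit lies in the closure of another, and when no third orbit lies between them.

If we forget the line, the answer is the Ehresmann--Bruhat order. The relative position of two flags is recorded by a matrix $M$, a permutation matrix when the flags are full, whose northwest partial sums are the numbers
$$r_{ij}=\dim(B_i\cap C_j).$$
One orbit is in the closure of another exactly when its $r_{ij}$ are all at least as large. The order is generated by moving two entries of $M$ from the diagonal of a rectangle to its antidiagonal.

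\subsection{Bruhat order}

The line is recorded by circling a set $\D$ of nonzero entries of $M$, running from northeast to southwest. Magyar \cite{magyar} proved that closures are now governed by the $r_{ij}$ together with
$$\rho_{ij}=\dim(B_i\cap C_j)+\dim\bigl(A\cap(B_i+C_j)\bigr),$$
and that the order is generated by five types of moves. Most of the work in his proof is a long case analysis, which produces a move whenever the rank inequalities hold.

We avoid this analysis as follows. The circled positions are the outer corners of a Young diagram $\lambda$. Remove a $1$ from $M$ at each outer corner, and insert a $1$ at each inner corner. The result is a nonnegative matrix $N$, whose partial sums are the $\rho_{ij}$. Turning the picture through $180^\circ$ exchanges outer with inner corners, and so exchanges the roles of $M$ and $N$.

Now compare two orbits, with diagrams $\lambda$ and $\lambda'$. If $\lambda=\lambda'$, the argument for two flags applies. If $\lambda\not\subset\lambda'$, a short argument produces a move that shrinks $\lambda$. If $\lambda'\not\subset\lambda$, the same argument turned upside down produces a move that enlarges $\lambda$. We call these three kinds of moves \emph{swaps}, \emph{inward moves} and \emph{outward moves}.

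\subsection{Examples $n=2$, $4$}\label{examples}

For $n=2$, the smallest orbit consists of three coincident lines. Here $M$ is the identity, $\D=\{(1,1)\}$, and the inner corners are $(0,1)$ and $(1,0)$. Each nonempty set of inner corners gives an outward move. These three moves lead to the three orbits in which exactly two of the lines coincide.

For $n=4$, let $M$ have ones at $(1,1),(2,4),(3,3),(4,2)$, and let $\D=\{(2,4),(4,2)\}$. In the picture, rows and columns are numbered from $0$, the diagram $\lambda$ is shaded, and the inner corners are marked by squares.
\begin{center}
\begin{tikzpicture}[x=7mm,y=-7mm]
\fill[black!12] (0,0)--(4,0)--(4,2)--(2,2)--(2,4)--(0,4)--cycle;
\foreach \k in {0,...,4}{\draw[black!35] (0,\k)--(4,\k) (\k,0)--(\k,4);}
\draw[very thick] (4,0)--(4,2)--(2,2)--(2,4)--(0,4);
\foreach \a/\b in {1/1,3/3,4/2,2/4}{\fill (\a,\b) circle[radius=2.3pt];}
\foreach \a/\b in {4/2,2/4}{\draw (\a,\b) circle[radius=5pt];}
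\foreach \a/\b in {4/0,2/2,0/4}{\node[draw,fill=white,inner sep=2.3pt] at (\a,\b) {};}
\end{tikzpicture}
\end{center}
Swapping $(1,1),(3,3)$ for $(1,3),(3,1)$ lowers $r_{ij}$ and $\rho_{ij}$ by one for $i,j\in\{1,2\}$. Circling $(3,3)$ instead lowers only $\rho_{22}$, and so gives an orbit strictly in between. Thus the swap is not a cover, although it meets all the requirements of Magyar's move (ii). The obstruction is the inner corner $(2,2)$, which is an entry of $N$ but not of $M$.

The Minimality Theorem of \cite{magyar} therefore needs an amendment, and we prove it in corrected form. All our references to that paper are to the version dated September 1, 2002; we have not compared its list of moves with the one in the journal version.

\subsection{Structure of the paper}

The theorems are stated in \S\ref{results}, and \S\ref{two} contains the classical combinatorics of two flags. In \S\ref{geom} we realize each move by a one-parameter family. The heart of the proof is Lemma \ref{inward} in \S\ref{combin}. In \S\ref{minimal} we find the covers and translate them into Magyar's five types. The only outside fact we use is that two flags have a common adapted basis.

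Several ingredients come from \cite{magyar}: the plan of trapping the geometric order between a move order and a rank order, the maximal-rectangle argument of \S\ref{two}, and the inward move, which is his move (v). Lemma \ref{inward} corresponds to his case (v)(b), with a different extremal choice and a different final estimate. The new point is that the half-turn makes all his other cases unnecessary. The normal form of Lemma \ref{normal} is from \cite{mwz}.

For full flags, Colarusso and Evens \cite{ce1,ce2} encode an orbit by a pair of permutations, following a suggestion of Shareshian, and identify the closure order with a product of Bruhat orders. Our pair $(M,N)$ is a matrix counterpart of such a pair. Their closure theorem is deduced from Magyar's, so it does not reprove it. A different duality, given by the Fourier transform on two flags and a vector, appears in Travkin \cite{travkin}. Finally, our families are extensions of quiver representations, of the kind studied in general by Bongartz \cite{bongartz}; we write them down directly and use none of that theory.

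\section{Results}\label{results}

\subsection{Two Flags}

Let $\kk$ be an infinite field and $V=\kk^n$. Fix compositions $\bb$ and $\cc$ of $n$, with $h$ and $w$ parts. Let $\Flag(\bb)$ be the variety of flags $0=B_0\subset\cdots\subset B_h=V$ whose successive quotients have dimensions $\bb$, and define $\Flag(\cc)$ likewise. A \emph{transport matrix} is an $h\times w$ matrix $M$ of nonnegative integers with row sums $\bb$ and column sums $\cc$. A basis of $V$ has \emph{shape $M$} if its vectors are placed at positions, $M(u)$ of them at the position $u$. It defines two flags: $B_i$ is spanned by the vectors in rows $\leq i$, and $C_j$ by those in columns $\leq j$. By the Bruhat decomposition, every pair of flags arises in this way.

We draw matrices in the plane, with the first coordinate increasing southward and the second eastward. A \emph{position} is a point of $\ZZ^2$, and matrices are extended by zero to all positions. A \emph{cell} is a point of $(\ZZ+\frac12)^2$, pictured as a unit square. The plane is ordered componentwise, with meet $\wedge$ and join $\vee$, so that $u<x$ means that $u$ is northwest of $x$. We write $p\ll q$ if both coordinates of $p$ are strictly smaller than those of $q$. The cells just southeast and just northwest of a position $u$ are
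$$u^+=u+(\tfrac12,\tfrac12),\qquad u^-=u-(\tfrac12,\tfrac12).$$
For positions $p,q$, let $R(p,q)$ be the rectangle of cells $x$ with $p<x<q$; it is nonempty exactly when $p\ll q$. For a set $I$ of positions, put
$$R(p,I)=\bigcup_{c\in I}R(p,c),\qquad R(I,q)=\bigcup_{d\in I}R(d,q).$$
The \emph{box} is $Q=R((0,0),(h,w))$. We write $\one_S$ for the indicator function of a set $S$.

For a function $f$ on cells and a position $u$, let $\partial f(u)$ be $f(u^+)+f(u^-)$ minus the values of $f$ on the other two cells touching $u$. If a cell $y$ is strictly north and strictly east of a cell $z$, then telescoping gives
\begin{equation}\label{tele}
f(y\wedge z)+f(y\vee z)-f(y)-f(z)=\sum_{y\wedge z<u<y\vee z}\partial f(u).
\end{equation}

\subsection{A Line and Two Flags}

A \emph{decorated matrix} $(M,\D)$ is a transport matrix together with a nonempty antichain $\D$ of positions at which $M>0$. List these as $c_s=(i_s,j_s)$ for $1\leq s\leq t$, with $i_1<\cdots<i_t$ and $j_1>\cdots>j_t$. Given a basis of shape $M$, choose a basis vector $e_s$ at each $c_s$, and let $A$ be spanned by
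$$a=e_1+\cdots+e_t.$$
The triples $(A,B_\bullet,C_\bullet)$ obtained in this way form a $\GL(V)$-orbit $F_{M,\D}$ in $\PP(V)\times\Flag(\bb)\times\Flag(\cc)$.

We call the $c_s$ the \emph{outer corners}. With $i_0=j_{t+1}=0$, the \emph{inner corners} are
$$\nabla=\{d_0,\ldots,d_t\},\qquad d_s=(i_s,j_{s+1}).$$
The staircase $d_0,c_1,d_1,\ldots,c_t,d_t$ divides the box into the two parts
$$\lambda=R((0,0),\D),\qquad \mu=R(\nabla,(h,w)).$$
Define nonnegative matrices $K$ and $N$ by
\begin{equation}\label{MN}
M=K+\one_\D,\qquad N=K+\one_\nabla.
\end{equation}
A \emph{dot} is a position at which $K>0$. The two \emph{rank functions}, defined on all cells, are
$$r(x)=\sum_{u<x}M(u),\qquad \rho(x)=\sum_{u<x}N(u).$$
Thus $\partial r=M$ and $\partial\rho=N$. The data of a second decorated matrix $(M',\D')$ will be marked with primes.

\begin{lemma}[Normal form]\label{normal}
Every triple lies in some $F_{M,\D}$. For a triple in $F_{M,\D}$ and a cell $x=(i,j)^+$ with $0\leq i\leq h$, $0\leq j\leq w$, we have $r_{ij}=r(x)$ and $\rho_{ij}=\rho(x)$. On $Q$ we have $\rho-r=\one_\mu$, and outside $Q$ the rank functions depend only on $\bb$ and $\cc$. In particular, the rank numbers determine the orbit.
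\end{lemma}

Write $(M,\D)\ldeg(M',\D')$ if $F_{M,\D}$ lies in the Zariski closure of $F_{M',\D'}$. Write $(M,\D)\lrk(M',\D')$ if $r\geq r'$ and $\rho\geq\rho'$.

\medskip\noindent{\bf Rank Theorem} (Magyar)\ \ {\it The orders $\ldeg$ and $\lrk$ coincide. That is, $F_{M,\D}\subset\overline{F}_{M',\D'}$ if and only if $r_{ij}\geq r'_{ij}$ and $\rho_{ij}\geq\rho'_{ij}$ for all $0\leq i\leq h$ and $0\leq j\leq w$.}

\subsection{Simple Moves}

A \emph{move} on $(M,\D)$ replaces $(r,\rho)$ by $(r-\one_X,\ \rho-\one_Y)$, where the \emph{regions} $X,Y\subset Q$ are of one of three kinds.
\begin{itemize}
\item \emph{Swap $(p,q)$.} Take dots $p\ll q$, and put
$$X=Y=R(p,q).$$
\item \emph{Inward move $(p,I)$.} Take a dot $p$ and a nonempty set $I$ of outer corners $\gg p$, and put
$$X=R(p,I),\qquad Y=X\cap R(p,\D\setminus I).$$
\item \emph{Outward move $(J,q)$.} Take a dot $q$ and a nonempty set $J$ of inner corners $\ll q$, and put
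$$Y=R(J,q),\qquad X=Y\cap R(\nabla\setminus J,q).$$
\end{itemize}
We shall see that the new functions are again the rank functions of a decorated matrix. Write $(M,\D)\lmv(M',\D')$ if a sequence of moves, possibly empty, leads from $(M,\D)$ to $(M',\D')$.

\medskip\noindent{\bf Move Theorem}\ \ {\it The orders $\ldeg$ and $\lmv$ coincide.}

\medskip\noindent Call a move \emph{simple} if it satisfies the following conditions.
\begin{itemize}
\item[(M1)] No dot $u$ other than $p$ has $u^+\in X$.
\item[(M2)] No dot $u$ other than $q$ has $u^-\in Y$.
\item[(M3)] For a swap, no outer corner $c$ has $c^-\in X$, and no inner corner $d$ has $d^+\in X$. For the other moves, $I$ or $J$ consists of consecutive corners.
\end{itemize}
An outward move has no $p$, so for it (M1) allows no exception. The same goes for (M2) and an inward move.

\medskip\noindent{\bf Minimality Theorem}\ \ {\it The covers of $\ldeg$ are exactly the simple moves.}

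\medskip\noindent Magyar's moves (i)--(v) are recalled in \S\ref{five}, where we prove:

\medskip\noindent{\bf Corollary}\ \ {\it Magyar's moves generate $\ldeg$ and include all its covers. Those of types {\rm(i)}, {\rm(iii)} and {\rm(iv)} are always covers. One of type {\rm(ii)} is a cover exactly when no inner corner $d$ satisfies $p\leq d\ll q$. One of type {\rm(v)} is a cover exactly when it satisfies {\rm(M2)} and {\rm(M3)}.}

\subsection{Strategy of proof}\label{strategy}

The Rank and Move Theorems follow from a cycle of three implications.

\begin{lemma}\label{chain1}
Each move produces a decorated matrix, and $\lmv$ implies $\ldeg$.
\end{lemma}
\begin{lemma}\label{chain2}
The relation $\ldeg$ implies $\lrk$.
\end{lemma}
\begin{lemma}\label{chain3}
The relation $\lrk$ implies $\lmv$.
\end{lemma}

Given two decorated matrices, put $f=r-r'$ and $g=\rho-\rho'$. By Lemma \ref{normal}, these functions vanish outside $Q$, and
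\begin{equation}\label{fg}
\partial f=M-M',\qquad \partial g=N-N',\qquad
f-g=\one_\lambda-\one_{\lambda'}=\one_{\mu'}-\one_\mu.
\end{equation}
Our combinatorial arguments use only (\ref{MN}), (\ref{fg}), the inequalities $K,K'\geq0$, and the fact that antichains $\D,\nabla$ divide the box into $\lambda$ and $\mu$ as above.

The \emph{half-turn} $x\mapsto(h,w)-x$ preserves the box, reverses the order, and commutes with $\partial$. It therefore preserves all the facts just listed, provided that we exchange
$$M\leftrightarrow N,\qquad \D\leftrightarrow\nabla,\qquad \lambda\leftrightarrow\mu,\qquad f\leftrightarrow g,$$
and likewise for the primed data. It takes dots to dots and swaps to swaps. It exchanges inward with outward moves, $X$ with $Y$, and (M1) with (M2). The rotated data do not come from a decorated matrix, since they have more outer than inner corners, but the arguments that we rotate never use this. The same facts are also preserved by transposition.

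\section{The case of two flags}\label{two}

The combinatorics of the classical Bruhat order rests on one observation.

\begin{lemma}[Rectangle lemma]\label{rect}
Let $f\geq0$ be a finitely supported function on cells, and suppose $f(q^-)>0$. Then there is a position $p\ll q$ such that $\partial f(p)>0$ and $f>0$ on $R(p,q)$.
\end{lemma}

\noindent{\it Proof.} Choose a minimal $p_0\ll q$ such that $f>0$ on $R(p_0,q)$. This rectangle cannot be enlarged, so $f$ vanishes at some cell $y$ just outside its north side and at some cell $z$ just outside its west side. Since $y\vee z$ lies in the rectangle, the left side of (\ref{tele}) is positive. Hence $\partial f(p)>0$ for some $p$ in the sum, and every such $p$ satisfies $p_0\leq p\ll q$.\pfover

\begin{lemma}\label{swap}
Let $f\geq0$ be finitely supported and nonzero. Then there are positions $p\ll q$ such that $\partial f(p)>0$, $\partial f(q)>0$, and $f>0$ on $R(p,q)$.
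\end{lemma}

\noindent{\it Proof.} Lemma \ref{rect} gives a position $p$ with $\partial f(p)>0$ and $f(p^+)>0$. Its half-turn, applied at $p$, gives $q$.\pfover

\section{Geometry of decorated matrices}\label{geom}

{\it Proof of Lemma \ref{normal}.} Take a basis of some shape $M$ defining the two flags. Write a generator of $A$ as $\sum_u a_u$, where $a_u$ is a combination of the basis vectors at $u$. Let $\D$ be the set of maximal $u$ with $a_u\neq0$. Assign every $u$ with $a_u\neq0$ to one corner $c_s\geq u$, and let $e_s$ be the sum of the $a_u$ assigned to $c_s$. Substitute $e_s$ for one of the basis vectors that occur in $a_{c_s}$. This change of basis is triangular and does not alter the flags, so the triple lies in $F_{M,\D}$.

Let $x=(i,j)^+$. Then $B_i\cap C_j$ is spanned by the basis vectors at positions $u<x$, so $r_{ij}=r(x)$. The space $B_i+C_j$ is spanned by those at positions $u\not>x$, so it contains $A$ exactly when $x\notin\lambda$. Next, $c_s=d_{s-1}\vee d_s$, which gives:
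\begin{equation}\label{run}
\begin{array}{c}
\text{the inner corners $d_s<x$ are consecutive, and}\\
\text{$c_s<x$ exactly when $d_{s-1}<x$ and $d_s<x$.}
\end{array}
\end{equation}
Hence $\rho(x)-r(x)$ is $1$ if some inner corner is $<x$, that is if $x\notin\lambda$, and is $0$ otherwise. So $\rho_{ij}=\rho(x)$, and $\rho-r=\one_\mu$ on $Q$.

At a cell with a negative coordinate, $r=\rho=0$. At any other cell outside $Q$, the value of $r$ is a partial sum of $\bb$ or $\cc$, and $\rho=r+1$. Finally, the rank functions determine $M=\partial r$ and $\lambda$, hence $\D$.\pfover

\medskip\noindent{\it Proof of Lemma \ref{chain2}.} We have
\begin{equation}\label{dims}
\begin{array}{rcl}
\dim(B_i+C_j)&=&\dim B_i+\dim C_j-r_{ij},\\[.2em]
\dim(A+B_i+C_j)&=&\dim B_i+\dim C_j+1-\rho_{ij}.
\end{array}
\end{equation}
In local coordinates the left sides are ranks of matrices, so an upper bound on either is a closed condition.\pfover

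\medskip\noindent{\it Proof of Lemma \ref{chain1}.} Take a triple in $F_{M,\D}$, with its basis. At each dot $u$, fix a basis vector $v_u$ that is not one of $e_1,\ldots,e_t$. For each move we give a family
$$(\langle a_\tau\rangle,\ \gamma_\tau B_\bullet,\ C_\bullet),\qquad\tau\in\kk,$$
where $\gamma_\tau\in\GL(V)$ and $a_\tau\neq0$ are polynomial in $\tau$, with $\gamma_0=1$ and $a_0=a$. For a cell $x=(i,j)^+\in Q$, put $S_\tau=\gamma_\tau B_i+C_j$ and $T_\tau=S_\tau+\langle a_\tau\rangle$. We shall check that, for $\tau\neq0$,
\begin{equation}\label{jump}
\dim S_\tau-\dim S_0=\one_X(x),\qquad \dim T_\tau-\dim T_0=\one_Y(x).
\end{equation}
By (\ref{dims}) and Lemma \ref{normal}, the members with $\tau\neq0$ then lie in a single orbit, whose rank functions are $r-\one_X$ and $\rho-\one_Y$. As $\kk$ is infinite, the closure of this orbit contains the member with $\tau=0$, and hence all of $F_{M,\D}$.

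\smallskip\noindent{\sc swaps and inward moves.} Let $v=v_q$ for a swap, and $v=\sum_{c_s\in I}e_s$ for an inward move. Put $a_\tau=a$ and $\gamma_\tau v_p=v_p+\tau v$, with the other basis vectors fixed. Let $H$ be the span of those other vectors; it contains $a$ and $v$.

Each of $S_\tau$, $T_\tau$ is spanned by a constant subspace of $H$, by $v_p+\tau v$ if the row of $p$ is $\leq i$, and by $v_p$ if the column of $p$ is $\leq j$. So the dimensions are constant unless $p<x$. In that case, for $\tau\neq0$,
$$S_\tau=S_0+\langle v\rangle,\qquad T_\tau=T_0+\langle v\rangle.$$
Now $V/S_0$ has as a basis the vectors at positions $>x$. For a swap, $v\notin S_0$ and $v\notin T_0$ therefore both mean $x<q$. For an inward move, $v\notin S_0$ means that some corner in $I$ is $>x$. When this holds, $v$ fails to be a multiple of $a$ modulo $S_0$ exactly when some corner in $\D\setminus I$ is also $>x$. This proves (\ref{jump}).

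\smallskip\noindent{\sc outward moves.} Let $\epsilon_s=\one_J(d_s)$, and put
$$\gamma_\tau e_s=e_s+\tau(\epsilon_s-\epsilon_{s-1})v_q,\qquad a_\tau=a-\tau\epsilon_0v_q,$$
with the other basis vectors fixed. Modulo $v_q$ nothing depends on $\tau$. If $x\not<q$, then $S_\tau$ and $T_\tau$ contain $v_q$ and are constant. So let $x<q$ and $\tau\neq0$. Then $v_q\notin T_0$, and each of the two spaces gains a dimension exactly when it contains $v_q$.

The space $S_\tau$ is generated by the $\gamma_\tau v$ for the basis vectors $v$ of $B_i$, together with the basis vectors of $C_j$. Modulo $v_q$, the linear relations among these generators are spanned by the relations $\gamma_\tau v-v\equiv0$ for $v$ at positions $<x$. Thus $v_q\in S_\tau$ exactly when $\epsilon_s\neq\epsilon_{s-1}$ for some $c_s<x$. By (\ref{run}), this says that $\epsilon$ is not constant on the inner corners $<x$, that is, $x\in X$.

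If no inner corner is $<x$, then $a\notin S_0$. The generator $a_\tau$ brings no new relation, so $v_q\notin T_\tau$; and also $x\notin Y$. If some $d_s<x$, then $e_1,\ldots,e_s\in B_i$ and $e_{s+1},\ldots,e_t\in C_j$. Now $a_\tau$ brings one new relation modulo $v_q$, namely
$$a_\tau-\gamma_\tau(e_1+\cdots+e_s)-(e_{s+1}+\cdots+e_t)=-\tau\epsilon_sv_q.$$
So $v_q\in T_\tau$ exactly when $\epsilon$ is not identically zero on the inner corners $<x$, that is, $x\in Y$.\pfover

\section{Combinatorics of decorated matrices}\label{combin}

In this section $(M,\D)\lrk(M',\D')$, so that $f\geq0$ and $g\geq0$.

\begin{lemma}\label{inward}
If $\lambda\not\subset\lambda'$, then $(M,\D)$ has an inward move with $f>0$ on $X$ and $g>0$ on $Y$.
\end{lemma}

\noindent{\it Proof.} By (\ref{fg}), we have $f=g$ on $\lambda\cap\lambda'$, and $f=g+1>0$ on $\lambda\setminus\lambda'$. Call a pair of positions $(p,c)$ \emph{good} if
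$$c\in\D,\qquad p\ll c,\qquad \partial f(p)>0,\qquad f>0\ \text{ on }R(p,c).$$
Some outer corner $c$ has $c^-\in\lambda\setminus\lambda'$, so good pairs exist by Lemma \ref{rect}. Choose a maximal $p$ that occurs in a good pair, and let $I$ be the set of all $c$ for which $(p,c)$ is good. Since $M(p)\geq\partial f(p)>0$ and $p\notin\D$, the position $p$ is a dot. So $(p,I)$ is an inward move, and $f>0$ on $X$.

Let $x\in Y$, say $x\in R(p,c)\cap R(p,c')$ with $c\in I$ and $c'\in\D\setminus I$. If $x\in\lambda'$, then $g(x)=f(x)>0$. So assume $x\notin\lambda'$; we must show $f(x)\geq2$. After transposing if necessary, $c'$ is northeast of $c$.

As $(p,c')$ is not good, $f$ has a zero in $R(p,c')$. Let $z$ be a southernmost one. It lies outside $R(p,c)$, so it is strictly east of $x$. Also $z\not\geq x$, since otherwise $z\in\lambda\setminus\lambda'$. So $z$ is strictly north of $x$. We make three observations.
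\begin{itemize}
\item $f(x\wedge z)\geq1$, because $x\wedge z\in R(p,c)$.
\item $f(x\vee z)\geq1$, because $x\vee z$ lies in $R(p,c')$ and is south of $z$.
\item $\partial f(u)\leq0$ whenever $x\wedge z<u<x\vee z$. Indeed $p<u\ll c'$, and $f>0$ on $R(u,c')$ by the choice of $z$. But $(u,c')$ is not good, by the maximality of $p$.
\end{itemize}
Since $f(z)=0$, formula (\ref{tele}) gives $f(x)\geq f(x\wedge z)+f(x\vee z)\geq2$.\pfover

\medskip\noindent{\it Proof of Lemma \ref{chain3}.} Suppose $(M,\D)\neq(M',\D')$. We claim that some move on $(M,\D)$ has $f>0$ on $X$ and $g>0$ on $Y$.

If $\lambda\not\subset\lambda'$, this is Lemma \ref{inward}. If $\mu\not\subset\mu'$, the half-turn of Lemma \ref{inward} supplies an outward move. Otherwise $\lambda=\lambda'$, so $f=g\neq0$ and $\partial f=K-K'\leq K$. The positions $p,q$ of Lemma \ref{swap} are then dots, and we use the swap $(p,q)$.

The result of the move is still $\lrk(M',\D')$, and the sum of all values of $f+g$ has decreased. Induction on this sum completes the proof.\pfover

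\medskip
The Rank and Move Theorems are now established.

\section{Minimality}\label{minimal}

\subsection{Proof of the Minimality Theorem}

By the Move Theorem, every cover is a move. Say that one move on $(M,\D)$ is \emph{contained} in another if their regions satisfy $X'\subset X$ and $Y'\subset Y$. By the Rank and Move Theorems, a move is a cover exactly when it contains no move with different regions. By the half-turn, it is enough to examine swaps and inward moves.

We use repeatedly that an inward move has $Y\subset X\subset\lambda$, and that for an outer corner $c$ the cell $c^-$ is northwest of no other outer corner. Thus $c^-\in X$ exactly when $c\in I$, and $c^-\notin Y$.

\smallskip\noindent{\sc swaps.} If (M1) fails at a dot $u$, then the swap $(p,q)$ strictly contains the swap $(u,q)$. If an outer corner has $c^-\in X$, then it strictly contains the inward move $(p,\{c\})$. The other two ways of failing to be simple are the half-turns of these.

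Conversely, a simple swap contains no inward or outward move, by (M3). A swap $(p',q')$ contained in it has $p'=p$ by (M1) and $q'=q$ by (M2).

\smallskip\noindent{\sc inward moves.} If $(p,I)$ is not simple, it strictly contains one of the following moves.
\begin{itemize}
\item If (M1) fails at $u$, take the inward move $(u,\{c\in I: c\gg u\})$. Its regions are the parts of $X$ and $Y$ southeast of $u$.
\item If (M2) fails at $u$, take the swap $(p,u)$. Its rectangle lies in $Y\subsetneq X$.
\item If $I$ skips a corner $c^*$, take $(p,I')$, where $I'$ is the part of $I$ preceding $c^*$. Here $Y'\subset Y$, because a cell northwest of corners on both sides of $c^*$ is also northwest of $c^*$.
\end{itemize}

Conversely, let $(p,I)$ be simple. It contains no outward move, since $Y\subset\lambda$, and no swap, by (M2). An inward move $(p',I')$ contained in it has $p'=p$ by (M1), and $I'\subset I$. Suppose $I'\neq I$. By (M3), there are adjacent outer corners $c\in I'$ and $c'\in I\setminus I'$. The cell $(c\wedge c')^-$ then lies in $Y'$. It is northwest of no outer corner except $c$ and $c'$, so it does not lie in $Y$. This contradiction shows that $I'=I$.\pfover

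\subsection{The five types of moves}\label{five}

It remains to express the result in the terms of \cite[\S2.3]{magyar}. Call a position \emph{exposed} if it is not $\leq$ any outer corner; at such a position $M=K$. Let $[S]$ be the set of maximal elements of $S$. For $p\ll q$, let $\square(p,q)$ be the set of positions $u$ with $p\leq u\leq q$. To \emph{flip} this rectangle is to subtract $1$ from $M$ at $p$ and $q$, and to add $1$ at the other two vertices. Magyar's moves are as follows, where $M(p)>0$ and $M(q)>0$ throughout.
\begin{description}
\item[\rm(i)] The position $q$ is exposed, and $M$ vanishes at all exposed positions $<q$. Then $M'=M$ and $\D'=[\D\cup\{q\}]$.
\item[\rm(ii)] The matrix $M$ vanishes on $\square(p,q)$ away from the vertices; $q\notin\D$; either $p\notin\D$ or $M(p)>1$; and the other two vertices are not both in $\D$. Flip, and keep $\D$.
\item[\rm(iii)(a)] We have $c\in\D$ with $M(c)=1$. The matrix $M$ vanishes on $\square(c,q)$ except at $c$, $q$ and the southwest vertex, and it vanishes at all exposed positions $\leq$ the northeast vertex $u$. Flip, and put $\D'=[\D\cup\{u\}]$.
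\item[\rm(iv)(a)] We have distinct $c,c'\in\D$, both $\ll q$, with $M(c)=M(c')=1$. The matrix $M$ vanishes at the exposed positions of $\square(c\wedge c',q)$ other than the vertices. Subtract $1$ at $c,c',q$, and add $1$ at $c\vee c'$ and at the northeast and southwest vertices. Put $\D'=[\D\cup\{c\vee c'\}]$.
\item[\rm(iv)(b)] The matrix $M$ vanishes on $\square(p,q)$ away from the vertices, except at one $c\in\D$ interior to the west side, where $M(c)=1$. The northeast vertex is exposed. Flip, and keep $\D$.
\item[\rm(v)] We have $p=(k_0,l_0)$ and a nonempty $I=\{(k_1,l_1),\ldots,(k_m,l_m)\}\subset\D$, listed from northeast to southwest, with all elements $\gg p$. Also $M(u)=0$ whenever $p<u\ll c$ for some $c\in I$. Subtract $1$ at $p$ and on $I$, and add $1$ at $(k_0,l_1),(k_1,l_2),\ldots,(k_{m-1},l_m),(k_m,l_0)$. Put $\D'=[(\D\setminus I)\cup\{(k_0,l_1),(k_m,l_0)\}]$.
\end{description}
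Moves (iii)(b) and (iv)(c) are the transposes of (iii)(a) and (iv)(b). In (v), we have taken $M'$ from the figure in \cite{magyar}, as the displayed formula omits the middle terms. We have also supplied the brackets in $\D'$, which are needed already for the cover from $n$ to $v$ in the Hasse diagram of \cite[\S1.3]{magyar}.

\medskip\noindent{\it Proof of the Corollary.} By Lemma \ref{normal}, a move with regions $X,Y$ has the effect
$$M'=M-\partial\one_X,\qquad \one_{\lambda'}=\one_\lambda-\one_X+\one_Y.$$

\noindent{\sc outward moves.} For $J=\{d_k,\ldots,d_l\}$, statement (\ref{run}) gives
$$X=R(c_k,q)\cup R(c_{l+1},q),$$
where a term is empty if its corner does not exist or is not $\ll q$. The region $Y$ consists of the cells of $\mu$ that are northwest of $q$, south of the row of $d_k$, and east of the column of $d_l$. If both terms of $X$ are empty, we get the operation (i). If only $R(c_{l+1},q)$ is nonempty we get (iii)(a), and if only $R(c_k,q)$ is nonempty we get (iii)(b). If both are nonempty we get (iv)(a).

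Condition (M1) says that there is no dot $u$ with $c\leq u\ll q$, for $c=c_k$ or $c_{l+1}$. Condition (M2) says that $M$ vanishes at the exposed positions $u<q$ with $u\gg d_k\wedge d_l$. In each case, these together are the stated requirements on $M$. So (i), (iii) and (iv)(a) are exactly the simple outward moves.

\smallskip\noindent{\sc inward moves.} The effect of $(p,I)$ is the operation (v), and the vanishing required in (v) is (M1). So (v) consists of the inward moves that satisfy (M1).

\smallskip\noindent{\sc swaps.} In (ii) and (iv)(b,c), the positions $p$ and $q$ are dots, so these moves are swaps. They satisfy (M1), (M2), and the half of (M3) about outer corners. In (iv)(b), the outer corner preceding $c$, if there is one, is neither in $\square(p,q)$ nor $\geq$ its northeast vertex. Hence the inner corners preceding $c$ are north of $p$, while those following $c$ are west of $p$. So (iv)(b) and (iv)(c) are always simple.

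Conversely, take a simple swap. By (M1) and (M2), the only dots in $\square(p,q)$ are at vertices. By (M3), an outer corner in $\square(p,q)$ lies on the north or west side. There cannot be two, since they would be consecutive and $p$ would be the inner corner between them. If there is none, or if it is a vertex, we have (ii). Otherwise, after transposing, there is one outer corner $c$, interior to the west side. If the northeast vertex were not exposed, the inner corner $d$ preceding $c$ would satisfy $p\leq d\ll q$, contrary to (M3). So we have (iv)(b).

Thus each of Magyar's moves is one of ours, and his list includes all the simple ones. The Corollary follows from the Move and Minimality Theorems.\pfover

\medskip
The extra condition on (ii) is needed by the example of \S\ref{examples}. For (v), let $M$ have ones at $(1,1),(2,2),(2,3),(3,2)$, and let $\D=\{(2,3),(3,2)\}$. Move (v) with $p=(1,1)$ and $I=\{(3,2)\}$ lowers $r_{11}$, $r_{21}$ and $\rho_{11}$. It is not a cover, because the swap of $(1,1)$ and $(2,2)$ lowers only $r_{11}$ and $\rho_{11}$.

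\begin{thebibliography}{9}

\bibitem{bongartz} K.~Bongartz, On degenerations and extensions of finite dimensional modules, {\it Adv. Math.} {\bf 121} (1996), 245--287.

\bibitem{ce1} M.~Colarusso and S.~Evens, $B_{n-1}$-orbits on the flag variety and the Bruhat graph of the symmetric group, arXiv:2406.10122.

\bibitem{ce2} M.~Colarusso and S.~Evens, Orbits on a product of two flags and a line and the Bruhat order, I and II, arXiv:2502.10912 and arXiv:2606.30478.

\bibitem{magyar} P.~Magyar, Bruhat order for two flags and a line, arXiv:math/0201104, version dated September 1, 2002; published in {\it J. Algebraic Combin.} {\bf 21} (2005), 71--101.

\bibitem{mwz} P.~Magyar, J.~Weyman and A.~Zelevinsky, Multiple flag varieties of finite type, {\it Adv. Math.} {\bf 141} (1999), 97--118.

\bibitem{travkin} R.~Travkin, Mirabolic Robinson--Schensted--Knuth correspondence, arXiv:0802.1651.

\end{thebibliography}

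\end{document}
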